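\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title{Inhomogeneous and quantitative approximation for flows on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $M$ be a translation surface of area one and genus $g\ge 2$, with flat distance $d$. Write $F_\theta$ for the unit speed flow at angle $2\pi\theta$. Throughout, $x$ and $y$ are regular points of $M$, possibly equal, and we discard the countably many $\theta$ for which the orbit of $x$ meets a cone point. For $f:\R^+\to\R^+$ put
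$$W(x,y,f)=\{\theta\in[0,1): d(F_\theta^t x,y)<f(t)\text{ for arbitrarily large }t\}.$$
Call $(x,y)$ a \emph{Khinchin pair} if $W(x,y,f)$ has full measure whenever $f$ is non-increasing and $\int_1^\infty f=\infty$.

A \emph{right segment} from $x$ to $y$ is a nonconstant path of constant direction which leaves an angle $\pi$ on its right at every cone point it meets. Left segments are defined in the same way, and both kinds are called \emph{one-sided}. Such a path is a chain of parallel saddle connections of the marked surface $(M,x,y)$. It is \emph{stable} if these stay parallel on a neighborhood of $(M,x,y)$ in its $SL_2(\R)$-orbit closure. If $x$ \emph{illuminates} $y$, that is, if some segment from $x$ to $y$ avoids the cone points, then the shortest such segment is a single saddle connection, and so is stable. Let $H^\alpha$ denote Hausdorff measure.

\begin{thm}\label{main}
The pair $(x,y)$ is a Khinchin pair if and only if there is a stable one-sided segment from $x$ to $y$. Moreover, let $f$ be non-increasing and $0<\alpha\le1$.
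\begin{enumerate}
\item If $\int_1^\infty t^{1-\alpha}f(t)^\alpha dt<\infty$, then $H^\alpha(W(x,y,f))=0$.
\item If this integral diverges and $(x,y)$ is a Khinchin pair, then for every interval $J\subset[0,1)$ we have $H^\alpha(W(x,y,f)\cap J)=H^\alpha(J)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{finite}
For all but finitely many $x$, the pair $(x,x)$ is a Khinchin pair. On a Veech surface this holds for every $x$. For every $x$, the pair $(x,y)$ is a Khinchin pair for all but finitely many $y$.
\end{cor}

We can also count the approaches. Let $R(\theta,T)$ be the number of $t\in[1,T]$ at which $F^t_\theta x$ lies on the open segment of length $2f(t)$ centered at $y$ and perpendicular to the flow.

\begin{thm}\label{count}
For all $x,y$ there is a constant $\kappa(x,y)\in[0,\infty)$ with the following property. If $tf(t)$ is non-increasing and tends to $0$, and $\int_1^\infty f=\infty$, then for almost every $\theta$
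$$\lim_{T\to\infty}\frac{R(\theta,T)}{2\int_1^Tf(t)\,dt}=\kappa(x,y).$$
The constant is positive exactly when there is a stable one-sided segment from $x$ to $y$. For each $x$ we have $\kappa(x,y)=1$ for all but countably many $y$. For all but countably many $x$,
\begin{equation}\label{lyap}
\kappa(x,x)=\frac{\pi^2}{3}\,c_{\rm area}=\lambda_1+\dots+\lambda_g-\frac1{12}\sum_i\frac{m_i(m_i+2)}{m_i+1}.
\end{equation}
Here $c_{\rm area}$ and the $\lambda_j$ are the area Siegel--Veech constant and the nonnegative Kontsevich--Zorich exponents of the orbit closure of $M$, and the $m_i$ are the orders of the zeros of $M$.
\end{thm}

In genus two, $\lambda_2$ is $1/3$ or $1/2$ according to the stratum \cite{Ba}. So \eqref{lyap} equals $10/9$ on every surface in $\mathcal H(2)$ and $5/4$ on every surface in $\mathcal H(1,1)$. On these surfaces an orbit comes back to its starting point more often than it visits a typical target.

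\begin{cor}\label{iet}
Fix an irreducible permutation whose suspensions have genus at least two, and let $\kappa$ be the number \eqref{lyap} for the corresponding component of a stratum. Suppose that $na_n$ decreases to $0$ and $\sum a_n=\infty$. Then for almost every interval exchange $T$ of $[0,1)$ with this permutation, and almost every $x$,
$$\#\{n\le N:|T^nx-x|<a_n\}\sim 2\kappa\sum_{n\le N}a_n.$$
For the permutation $(4\,3\,2\,1)$ we have $\kappa=10/9$.
\end{cor}

The exceptional targets in Corollary \ref{finite} do occur.

\begin{thm}\label{example}
There is a surface tiled by $27$ unit squares, with regular points $x,y$, such that $d(F^t_\theta x,y)\ge \frac1{2t}$ for every $\theta$ and every $t\ge1$ for which $F^t_\theta x$ is defined.
\end{thm}

Our starting point is the following result.

\begin{thm}[Chaika \cite{Ch}]\label{chaika}
On any translation surface, if $f$ is non-increasing and $\int_1^\infty f=\infty$, then $\theta\in W(x,x,f)$ for almost every $(\theta,x)$.
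\end{thm}

\begin{rem}
In genus at least two, Corollary \ref{finite} and Fubini's theorem give Theorem \ref{chaika}. The torus is classical: there every pair is a Khinchin pair, and the count holds with $\kappa=1$ by Schmidt's theorem \cite{Sc}.

Marchese \cite{Mar} proved a Khinchin theorem for the discontinuities of almost every interval exchange. Marchese, Trevi\~no and Weil \cite{MTW} proved a Khinchin--Jarn\'ik theorem for the directions of saddle connections and cylinders on every surface, and applied it to the recurrence rate of almost every point. Their theorem does not prescribe the initial point or the target, and does not count solutions. Athreya, Parrish and Tseng \cite{APT} counted approximating saddle connections on almost every surface when $tf(t)$ is constant. Chaika and Constantine \cite{CC} counted the visits of a typical orbit of a typical interval exchange to a shrinking target with a fixed center, and obtained the constant $1$. We know of no earlier criterion for individual pairs on an arbitrary surface, and of no earlier asymptotic for returns in higher genus.

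Unlike Schmidt's theorem, Theorem \ref{count} needs $tf(t)$ to be monotone and has no error term. We also do not decide whether $(x,x)$ can ever fail to be a Khinchin pair.
\end{rem}

Let $\hM=(M,x,y)$, regarded as a point of a stratum of unit area surfaces with marked points (one marked point if $x=y$). We use the letters $x,y$ for the marked points of any surface $\omega$ in this stratum. Saddle connections may end at cone points or at marked points. Let $N(\omega,L)$ be the number of them of length at most $L$, and let $\ell(\omega)$ be the minimum of $1$ and their lengths. The letter $C$ denotes constants that may change from line to line, and $|\cdot|$ applied to a set is Lebesgue measure.

A vector $(v_1,v_2)$ with $v_2>0$ has \emph{height} $v_2$ and \emph{slope} $v_1/v_2$. Set
$$g_\tau=\begin{pmatrix}e^\tau&0\\0&e^{-\tau}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&-s\\0&1\end{pmatrix},\qquad \hM_{\tau,s}=g_\tau u_s\hM .$$
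Then $\hM_{\tau,\,s+\sigma e^{-2\tau}}=u_\sigma\hM_{\tau,s}$. The slopes in $[0,1]$ parametrize an eighth of the circle of directions in a bi-Lipschitz way. Since we may rotate $M$, it is enough to consider these slopes.

\begin{prop}[Eskin--Masur, Athreya, Avila--Gou\"ezel, Masur]\label{em}
Let $0<\delta<1/4$ and $L>0$. There is $C$ such that for all $\omega$ in the stratum and all $\tau\ge0$,
\begin{gather}
N(\omega,L)\le C\ell(\omega)^{-1-\delta},\label{few}\\
\int_0^1\ell(g_\tau u_\sigma\omega)^{-1-\delta}d\sigma\le Ce^{-(1-2\delta)\tau}\ell(\omega)^{-1-\delta}+C.\label{drift}
\end{gather}
Also, for fixed $\omega$ we have $N(\omega,L)=O(L^2)$ as $L\to\infty$.
\end{prop}

See \cite[Theorem 5.1]{EM} for \eqref{few}, \cite[Section 6]{AG} (which builds on \cite{EM,At}) for \eqref{drift}, and \cite{Mas} for the last statement.

\begin{prop}[Eskin--Mirzakhani--Mohammadi, Chaika--Eskin]\label{emm}\
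\begin{enumerate}
\item[(a)] Every $SL_2(\R)$-orbit closure is an affine invariant submanifold: it is cut out locally by complex linear equations in period coordinates, and carries an ergodic invariant probability measure in the Lebesgue class. There are countably many such submanifolds, and every closed invariant set is a finite union of them.
\item[(b)] If $Z$ is closed and invariant, there is a compact set $K$ disjoint from $Z$ such that for every $\omega\notin Z$ and all large $\tau$, $|\{\sigma\in[0,1]:g_\tau u_\sigma\omega\in K\}|\ge\frac12$.
\item[(c)] For every $\omega$ and almost every $s$, the trajectory $(g_\tau u_s\omega)_{\tau\ge0}$ equidistributes to the affine measure of the orbit closure of $\omega$.
\end{enumerate}
\end{prop}

Part (a) is in \cite[Section 2]{EMM}. For (b), add the functions that the main proposition of that section attaches to the components of $Z$ (or to the empty set), and apply Markov's inequality. Part (c) is \cite[Theorem 1.1]{CE}. These results are stated for rotations $r_\theta$. They transfer to $u_s$ because $g_\tau u_s=b_\tau g_{\tau+\tau_0}r_\theta$, where $\theta$ and $\tau_0$ depend smoothly on $s$ and $b_\tau\to{\rm Id}$ uniformly for bounded $s$. Marked points are allowed in both propositions, as one sees by passing to a cover branched over them; see \cite{LMW,AW}.

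Let $\cM$ be the orbit closure of $\hM$ and $\mu$ its affine measure. A one-sided segment on $\omega\in\cM$ will be called stable if its saddle connections stay parallel near $\omega$ in $\cM$.

A \emph{pass} of slope $\sigma$ on $\omega$ is a pair $(h,a)$, $h>0$, such that the straight path from $x$ with holonomy $(\sigma h,h)$ and the straight path from $y$ with holonomy $(a,0)$ avoid the cone points and end at the same point. We call $h$ its height and $a$ its offset. For $0<\eps\le1$ let $\Phi_\eps(\omega)$ be the number of passes of slope $0$ with $1\le h<e$ and $|a|h<\eps$. Thus
\begin{equation}\label{renorm}
\Phi_\eps(g_\tau u_s\omega)=\#\{\text{passes of slope $s$ on $\omega$}: e^\tau\le h<e^{\tau+1},\ |a|h<\eps\}.
\end{equation}
Let $\phi(v)=v_2^{-2}$ on $\Delta=\{1\le v_2<e,\ 0\le v_1\le v_2\}$ and $\phi=0$ elsewhere, so that $\int\phi=1$. Put
$$G_\eps(\omega)=\frac1{2\eps}\int_0^1\Phi_\eps(u_\sigma\omega)\,d\sigma,\qquad
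G_0(\omega)=\frac12\sum_{\gamma\text{ right}}\phi({\rm hol}\,\gamma)+\frac12\sum_{\gamma\text{ left}}\phi({\rm hol}\,\gamma).$$
The sums are over one-sided segments from $x$ to $y$, and a segment avoiding the cone points occurs in both. Define $\kappa=\kappa(x,y)=\int G_0\,d\mu$.

Theorem \ref{count} rests on the next statement.

\begin{prop}\label{key}
Let $\eps:[0,\infty)\to(0,1]$ be non-increasing with limit $0$, and suppose that $E(T)=\int_0^T\eps$ tends to infinity. Then for almost every $s\in[0,1]$,
$$\int_0^T\Phi_{\eps(\tau)}(\hM_{\tau,s})\,d\tau=(2\kappa+o(1))E(T).$$
\end{prop}

We prepare its proof with five lemmas.

\begin{lem}\label{sweep}
If $(h,a)$ is a pass of slope $\sigma$, then some saddle connection leaving $x$ has height at most $h$ and slope within $|a|/h$ of $\sigma$.
\end{lem}
\begin{proof}
Follow up to height $h$ the trajectories from $x$ with slopes between $\sigma$ and $\sigma-a/h$. If one of them meets a cone point we are done. If none does, their endpoints trace the horizontal segment leading back to $y$, so the last one ends at $y$.
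\end{proof}

\begin{lem}\label{bounds}
There is $C$ such that for all $\omega$ and all $0<\eps\le1$ we have $G_\eps(\omega)\le C\ell(\omega)^{-1.1}$. Moreover, off a finite set, the function $\sigma\mapsto\Phi_\eps(u_\sigma\omega)$ on $[0,1]$ is a sum of at most $C\ell(\omega)^{-4}$ indicator functions of intervals.
\end{lem}
\begin{proof}
Write $\ell=\ell(\omega)$. Two distinct passes $(h,a),(h',a')$ of slope $\sigma\in[0,1]$ give a loop on $u_\sigma\omega$, made of a vertical piece of length $|h-h'|$ and a horizontal piece of length $|a-a'|$. This loop has nonzero holonomy, so it is essential, and some saddle connection is no longer than it. Hence $|h-h'|+|a-a'|\ge\ell/2$, and
\begin{equation}\label{sup}
\text{at most $C\ell^{-2}$ passes of slope $\sigma$ have $1\le h<e$ and $|a|\le4$.}
\end{equation}

Fix $\delta=0.02$. If $L=e^{-\tau}\le1$ then $N(\omega,L)\le N(g_\tau u_\sigma\omega,2)$ for all $\sigma\in[0,1]$. So \eqref{few} and \eqref{drift} give $N(\omega,L)\le CL^{1-2\delta}\ell^{-1-\delta}+C$. Summing over dyadic ranges of lengths,
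\begin{equation}\label{recip}
\sum_{|w|\le9}\frac1{|w|}\le C\ell^{-1-3\delta},
\end{equation}
where $w$ runs over the holonomies of saddle connections of $\omega$, with multiplicity.

Let $S_k=\{\sigma\in[0,1]:\Phi_\eps(u_\sigma\omega)\ge k\}$. Lemma \ref{sweep} and \eqref{few} give $|S_1|\le C\eps\ell^{-1-\delta}$. If $k\ge2$ and $\sigma\in S_k$, then two of the passes have offsets differing by at most $\beta=4\eps/k$, and heights differing by at most $2$. Apply to $u_\sigma\omega$ the diagonal matrix that makes these two bounds equal. The loop above then has length at most $2\sqrt{2\beta}$, and so does some saddle connection. On $\omega$ its holonomy $w$ satisfies
$$|w_1-\sigma w_2|\le2\beta,\qquad |w_2|\le4,$$
and hence $|w|\le9$. For a given $w$, the $\sigma\in[0,1]$ satisfying the first inequality have measure at most $C\beta/|w|$. By \eqref{recip}, $|S_k|\le C\eps k^{-1}\ell^{-1-3\delta}$. By \eqref{sup}, $S_k$ is empty for $k>C\ell^{-2}$. Summing over $k$ gives $G_\eps(\omega)\le C\ell^{-1-3\delta}(1+\log(1/\ell))\le C\ell^{-1.1}$.

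For the second statement, cut $[0,1]$ at the slopes of the saddle connections of height at most $e$ leaving $x$. By \eqref{few} there are at most $C\ell^{-2}$ pieces. Over each open piece the trajectories up to height $e$ sweep out an immersed flat triangle. So each pass counted by $\Phi_\eps$ extends over the whole piece to a family of passes $(h,a(\sigma))$, with $h$ constant, $a$ affine and $|a|\le4$. By \eqref{sup} there are at most $C\ell^{-2}$ families in each piece. In each family the condition $|a(\sigma)|h<\eps$ defines an interval.
\end{proof}

\begin{lem}\label{strip}
Let $\gamma$ be a stable right segment of positive height on $\omega\in\cM$. There are $r>0$ and a neighborhood $U$ of $\omega$ in $\cM$ such that on each $\omega'\in U$ the path $\gamma$ is a right segment, with holonomy $v'$ say, and $(v_2',a)$ is a pass of slope $(v_1'+a)/v_2'$ whenever $0<a<r$. The corresponding path from $x$ to $y$ is homotopic to $\gamma$. The same holds for left segments with $-r<a<0$.
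\end{lem}
\begin{proof}
While the pieces of $\gamma$ stay parallel, the angles between them are multiples of $\pi$, so they do not change. In the universal cover, the distance from $\gamma$ to the cone points not on $\gamma$ is bounded below near $\omega$. So there is a flat strip of uniform width along the right side of $\gamma$. It contains the triangle with vertices $0$, $v'$ and $v'+(a,0)$.
\end{proof}

Let $O\subset\cM$ be the set of surfaces that have a stable one-sided segment from $x$ to $y$. It is open and invariant.

\begin{lem}\label{limit}
For $\mu$-almost every $\omega$, we have $G_{\eps_n}(\omega_n)\to G_0(\omega)$ whenever $\omega_n\to\omega$ in $\cM$ and $\eps_n\to0$, $\eps_n>0$. Moreover $\kappa>0$ if and only if $\hM\in O$.
\end{lem}
\begin{proof}
Almost every $\omega$ has the following two properties.
\begin{enumerate}
\item[(i)] Any two parallel saddle connections stay parallel near $\omega$ in $\cM$.
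\item[(ii)] No one-sided segment has holonomy on $\partial\Delta$.
\end{enumerate}
Indeed, in a period chart of $\cM$ the determinant of two periods is a homogeneous polynomial, which vanishes identically or on a null set. This gives (i). Property (ii) follows from the invariance of $\mu$ and Fubini's theorem.

Fix such an $\omega$. Identify each $\omega_n$ with $\omega$ by a $(1+o(1))$-bi-Lipschitz map respecting the cone points and marked points. The universal covers are CAT(0). Fix a lift $\tilde x$ of $x$. A pass $(h,a)$ of slope $\sigma$ on $\omega_n$ determines a lift $\tilde y$ of $y$, whose period relative to $\tilde x$ is $v_n=(\sigma h-a,h)$. Conversely $\sigma$ and $\tilde y$ determine the pass. Only a fixed finite set of lifts can contribute to $G_{\eps_n}(\omega_n)$, so we consider one lift $\tilde y$ at a time. Let $\gamma$ be the geodesic from $\tilde x$ to $\tilde y$ on $\omega$, and $v=\lim v_n$ its holonomy.

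Suppose that for infinitely many $n$ the lift $\tilde y$ contributes a pass with $a>0$. For these $n$ the distance from $\tilde x$ to $\tilde y$ on $\omega_n$ is at most $|v_n|+2\eps_n$. So $\gamma$ has length $|v|$, and is a chain of saddle connections with a common direction. By (i) the same chain has constant direction on $\omega_n$ for large $n$, so it is the geodesic there too. Together with the two straight paths of the pass it forms a geodesic triangle, whose developed image is its comparison triangle. The angle at the regular point $\tilde x$ equals the comparison angle. By the flat triangle lemma \cite[II.2.9]{BH}, the triangle bounds a Euclidean triangle, which lies to the right of $\gamma$. So $\gamma$ is a right segment. By (ii), $v$ is interior to $\Delta$.

Conversely, let $\gamma$ be a right segment with $v$ interior to $\Delta$. It is stable by (i). By Lemma \ref{strip}, for large $n$ the slopes at which $\tilde y$ contributes a pass with $a>0$ fill an interval of length $\eps_n/(v_n)_2^2$. Their contribution to $G_{\eps_n}(\omega_n)$ tends to $\phi(v)/2$. Negative offsets correspond in the same way to left segments, and the limit follows.

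By (i), $G_0$ vanishes almost everywhere off $O$. If $O$ is not empty then, by invariance, $G_0>0$ on a nonempty open set, and so $\kappa>0$. Finally, $O$ is nonempty exactly when it contains $\hM$, whose orbit is dense.
\end{proof}

\begin{lem}\label{cesaro}
The constant $\kappa$ is finite. If $\eps:[0,\infty)\to(0,1]$ is measurable and tends to $0$, then
$$\frac1T\int_0^TG_{\eps(\tau)}(\hM_{\tau,s})\,d\tau\longrightarrow\kappa$$
for almost every $s$, and in $L^1$ on bounded intervals.
\end{lem}
\begin{proof}
Replacing $\hM$ by $u_j\hM$, we may assume $s\in[0,1]$. Let $V=\ell^{-1.15}$. We first show that almost surely
\begin{equation}\label{tight}
\limsup_{T\to\infty}\frac1T\int_0^TV(\hM_{\tau,s})\,d\tau<\infty .
\end{equation}
Take $L$ large with $m=e^{2L}$ an integer. Let $\mathcal F_n$ be the partition of $[0,1)$ into $m^n$ equal intervals, let $s_n$ be the left endpoint of the one containing $s$, and put $Y_n(s)=V(\hM_{nL,s_n})$. Then $Y_n(s)$ and $V(\hM_{nL,s})$ agree up to an absolute multiplicative constant. So for $L$ large enough, \eqref{drift} gives
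$$\mathbb E(Y_{n+1}\mid\mathcal F_n)\le\tfrac12Y_n+C .$$
By \eqref{drift} with $\delta=0.2$, the $Y_n$ are bounded in $L^p$ for some $p>1$. The strong law for martingale differences therefore gives $\sum_{n<N}\big(Y_{n+1}-\mathbb E(Y_{n+1}\mid\mathcal F_n)\big)=o(N)$ almost surely. Hence $\sum_{n\le N}Y_n\le\frac12\sum_{n\le N}Y_n+O(N)$, and \eqref{tight} follows.

By Proposition \ref{emm}(c), for almost every $s$ the distribution of $(\hM_{\tau,s},\eps(\tau))$, with $\tau$ uniform in $[0,T]$, converges weakly to $\mu\times\delta_0$. By Lemma \ref{limit}, the upper and lower semicontinuous envelopes on $\cM\times[0,1]$ of the function $G_\eps(\omega)$, $\eps>0$, both equal $G_0$ almost everywhere for this limit measure. So for each $A>0$ the time average of $\min(G_{\eps(\tau)},A)$ tends to $\int\min(G_0,A)\,d\mu$. By Lemma \ref{bounds}, $G_\eps-\min(G_\eps,A)\le CA^{-1/22}V$. Using \eqref{tight} and letting $A\to\infty$, we get $\kappa<\infty$ and the almost sure convergence. The averages are bounded in $L^p$ for some $p>1$, so they converge in $L^1$ as well.
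\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For a function $X_\tau$ on $\R$ write $\overline X_\tau(s)=\int_0^1X_\tau(s+\sigma e^{-2\tau})\,d\sigma$. Take $X_\tau(s)=\Phi_{\eps(\tau)}(\hM_{\tau,s})$, so that $\overline X_\tau(s)=2\eps(\tau)G_{\eps(\tau)}(\hM_{\tau,s})$. Since $\eps$ is non-increasing and $E(T)\to\infty$, Lemma \ref{cesaro} and summation by parts give
\begin{equation}\label{mean}
\int_0^T\overline X_\tau(s)\,d\tau=(2\kappa+o(1))E(T)\quad\text{for almost every }s.
\end{equation}
We have to remove the bar.

We first truncate. Put $B(\tau)=(1+E(\tau))^{1/12}$. Consider the intervals $I=[je^{-2\tau},(j+1)e^{-2\tau})$, $j\in\Z$, that meet $[0,2]$. Let $\ell_I$ be the value of $\ell(\hM_{\tau,s})$ at the left endpoint of $I$; it is comparable to the value at any point of $I$. Let $X'_\tau$ equal $X_\tau$ on those $I$ with $\ell_I\ge1/B(\tau)$, and vanish on the rest of $\R$. By Lemma \ref{bounds} and \eqref{drift},
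$$\int_0^2(X_\tau-X'_\tau)\,ds\le C\eps(\tau)\sum_{I:\,\ell_I<1/B(\tau)}|I|\,\ell_I^{-1.1}\le C\eps(\tau)B(\tau)^{-0.1}.$$
The same bound holds for $\int_0^1(\overline X_\tau-\overline X'_\tau)\,ds$. Now $\int_0^\infty\eps\,B^{-0.1}(1+E)^{-1}d\tau<\infty$. By Fubini's theorem and Kronecker's lemma, for almost every $s\in[0,1]$,
\begin{equation}\label{tail}
\int_0^T(X_\tau-X'_\tau)\,d\tau=o(E(T)),\qquad\int_0^T(\overline X_\tau-\overline X'_\tau)\,d\tau=o(E(T)).
\end{equation}

Next we bound a variance. Let $D_\tau=X'_\tau-\overline X'_\tau$ and $\tau\le\tau'\le T$. By Lemma \ref{bounds}, after a change at finitely many points, $D_\tau$ has total variation at most $Ce^{2\tau}B(T)^4$. By the same lemma, the integral of $X'_{\tau'}$ over any interval of length $e^{-2\tau'}$ is at most $C\eps(\tau')e^{-2\tau'}B(T)^2$. A change of variables gives
$$\int_\R D_\tau D_{\tau'}\,ds=\int_\R X'_{\tau'}(s)\int_0^1\big(D_\tau(s)-D_\tau(s-\sigma e^{-2\tau'})\big)\,d\sigma\,ds.$$
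The inner integral is bounded by the variation of $D_\tau$ on $[s-e^{-2\tau'},s]$. By Fubini's theorem the whole expression is bounded by the product of the two estimates above, which is $CB(T)^6\eps(\tau')e^{-2(\tau'-\tau)}$. Therefore
$$\int_\R\Big(\int_0^TD_\tau\,d\tau\Big)^2ds\le CB(T)^6E(T)\le C(1+E(T))^{3/2}.$$

Choose $T_k$ with $E(T_k)=k^4$. Then $\sum_k\big\|E(T_k)^{-1}\int_0^{T_k}D_\tau\,d\tau\big\|_2^2<\infty$, so $\int_0^{T_k}D_\tau\,d\tau=o(E(T_k))$ almost surely. With \eqref{mean} and \eqref{tail}, this proves the proposition along the sequence $T_k$. The full statement follows because $X_\tau\ge0$ and $E(T_{k+1})/E(T_k)\to1$.
\end{proof}

\begin{cor}\label{convert}
Let $f$ be as in Theorem \ref{count}. For almost every $s\in[0,1]$ the following holds. Suppose that each pass $(h,a)$ of slope $s$ on $\hM$ with $h\ge h_0$ and $|a|\le a_0$ is given a time $t$ and a distance $r$, where $h_0,a_0>0$ are fixed, $t/h$ is bounded above and below, and $rt=(1+o(1))|a|h$ as $h\to\infty$. Then the number of these passes with $t\le T$ and $r<f(t)$ is $(2\kappa+o(1))\int_1^Tf$.
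\end{cor}
\begin{proof}
Let $\psi(t)=tf(t)$. For integers $k\ge2$ put
$$\eps^-_k(\tau)=\min\{1,(1-\tfrac1k)\psi(ke^{\tau+1})\},\qquad \eps^+_k(\tau)=\min\{1,(1+\tfrac1k)\psi(e^\tau/k)\}.$$
Take $s$ satisfying Proposition \ref{key} for all these functions. If $k$ is large, then $1/k\le t/h\le k$, and for all but finitely many passes
$$|a|h<(1-\tfrac1k)\psi(kh)\ \Longrightarrow\ r<f(t)\ \Longrightarrow\ |a|h<(1+\tfrac1k)\psi(h/k).$$
A given height $h$ lies in $[e^\tau,e^{\tau+1})$ for a set of $\tau$ of measure one. So by \eqref{renorm}, up to $O(1)$ our number lies between
$$\int_0^{\log(T/k)-1}\Phi_{\eps_k^-(\tau)}(\hM_{\tau,s})\,d\tau\quad\text{and}\quad\int_0^{\log(kT)}\Phi_{\eps_k^+(\tau)}(\hM_{\tau,s})\,d\tau .$$
The integrals of $\eps_k^\pm$ over these ranges are $(1\pm\frac1k)\int_1^Tf+O(1)$. Let $k\to\infty$.
\end{proof}

To evaluate $\kappa$ we use a fact familiar from \cite{LMW,AW}, whose short proof we include.

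\begin{lem}\label{fiber}
Let $\omega$ be a surface, with or without marked points, with orbit closure $\cN$ and affine measure $\nu$. For all but countably many $z\in\omega$, the orbit closure of $(\omega,z)$ is $\cN^*=\{(\omega',z'):\omega'\in\cN\}$. The affine measure of $\cN^*$ is $d\nu(\omega')\,d\area(z')$.
\end{lem}
\begin{proof}
There are countably many affine invariant submanifolds. So it suffices to show that if one of them, $\cN'$, contains $(\omega,z)$ for uncountably many $z$, then it contains $\cN^*$. Locally $\cN'$ is a finite union of complex linear subspaces, and $(\omega,z)$ moves along a complex line. So every accumulation point of $\{z:(\omega,z)\in\cN'\}$ is an interior point. By connectedness this set contains every admissible $z$. As $\cN'$ is closed and invariant, it contains $\cN^*$. The stated measure is an invariant probability measure in the Lebesgue class of $\cN^*$, so by ergodicity it is the affine measure.
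\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $c=\sqrt{1+s^2}$. A pass $(h,a)$ of slope $s$ with $|a|$ small corresponds to a crossing of the perpendicular through $y$ at time $t=ch-as/c$ and at distance $r=|a|/c$ from $y$. Every late crossing counted by $R(\theta,T)$ arises in this way. So the limit follows from Corollary \ref{convert}. The criterion for $\kappa>0$ is in Lemma \ref{limit}.

Fix $x$ and apply Lemma \ref{fiber} to $(M,x)$. For all but countably many $y$, we can compute $\kappa$ by first integrating $G_0$ over the position $y'$ of the second marked point on a fixed surface. The $y'$ reached by one-sided segments through cone points lie on countably many lines. The map sending $v$ to the endpoint of the segment from $x$ with holonomy $v$ is a local isometry, defined for almost every $v\in\R^2$. So the inner integral is $\int\phi=1$, and $\kappa(x,y)=1$.

For $y=x$ apply Lemma \ref{fiber} to $M$, and integrate first over the marked point $x'$. Almost every $x'$ lies on no saddle connection between cone points. The one-sided segments from such an $x'$ to itself are the iterates of the closed geodesics through it. Let $w_Q$ be the holonomy of the core curve of a maximal cylinder $Q$. The Siegel--Veech formula \cite{V98}, normalized as in \cite{EKZ}, says that
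$$\int\sum_Q\area(Q)\big(\varphi(w_Q)+\varphi(-w_Q)\big)\,d\nu=2c_{\rm area}\int\varphi$$
for bounded compactly supported $\varphi$. Applying this to $\varphi(v)=\phi(kv)$ for $k\ge1$ gives
$$\kappa(x,x)=\int\sum_Q\area(Q)\sum_{k\ne0}\phi(kw_Q)\,d\nu=2c_{\rm area}\sum_{k\ge1}\frac1{k^2}=\frac{\pi^2}3c_{\rm area}.$$
The second equality in \eqref{lyap} is the formula of Eskin, Kontsevich and Zorich \cite[Theorem 1]{EKZ}. Its regularity hypothesis always holds by \cite{AMY}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iet}]
Put $f(t)=\lceil t\rceil a_{\lceil t\rceil}/t$, so that $\int_1^Nf\sim\sum_{n\le N}a_n$. Consider the component of the stratum with one marked point $x'$, and take the target equal to $x'$. The Masur--Veech measure is $u_s$-invariant and almost every orbit is dense. By Fubini's theorem, for almost every marked surface the conclusions of Proposition \ref{key} used in Corollary \ref{convert} hold at $s=0$. The constant is \eqref{lyap}, by the computation just made.

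By Veech's suspension construction \cite{V82}, this applies to almost every area one suspension of almost every $T$, and almost every $x'$ in it. Let $L$ be the length of the base interval, and let $x\in[0,1)$ correspond to the point of the base below $x'$. The vertical passes of small offset are those of the pairs $(h_n,L(T^nx-x))$ that have small second entry, where $h_n$ is the $n$th return time to the base. Almost every $T$ is ergodic, so almost surely $h_n/n\to1/L$. Apply Corollary \ref{convert} with $t=n$ and $r=|T^nx-x|$. The permutation $(4\,3\,2\,1)$ corresponds to $\mathcal H(2)$.
\end{proof}

Theorem \ref{main} allows any non-increasing $f$, and then the divergence of $\int f$ may come from a sparse set of scales. So we need an estimate at every scale.

\begin{prop}\label{ubiq}
Suppose $\hM\in O$. There are $\Lambda>1$, $0<r<1/4$ and $e^{-2n}$-separated sets $P_n\subset[0,1]$ with the following properties.
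\begin{enumerate}
\item For every interval $J\subset[0,1]$ we have $\#(P_n\cap J)\ge|J|e^{2n}/16$ for all large $n$.
\item Each $p\in P_n$ has a sign and a height $h\in[e^n,\Lambda e^n]$ such that $(h,(s-p)h)$ is a pass of slope $s$ on $\hM$ for every $s\in p\pm(0,re^{-2n})$.
\end{enumerate}
\end{prop}
\begin{proof}
Every $\omega\in O$ has a stable one-sided segment with slope in $(0,1)$ and height greater than $1$. To see this, consider the surfaces having a stable one-sided segment with holonomy in $(-1,1)\times(1,2)$. They meet the orbit closure of $\omega$ in a nonempty relatively open set. By Proposition \ref{emm}(c), $g_\tau u_s\omega$ is such a surface for some $s\in(\frac13,\frac23)$ and $\tau>1$. On $\omega$ this segment has the required slope and height.

Let $K$ be given by Proposition \ref{emm}(b) for $Z=\cM\setminus O$. By Lemma \ref{strip} and compactness, there are $\Lambda$ and $r$ such that every $\omega\in K\cap\cM$ has a slope $p\in(0,1)$, a sign and a height with property (2) for $n=0$. Applying this to $\hM_{n,s}$, we see that whenever $\hM_{n,s}\in K$ there is $p\in(s,s+e^{-2n})$ with property (2). Let $P_n$ be a maximal $e^{-2n}$-separated set of points of $[0,1]$ with property (2).

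Write the middle half of $J$ as $[s_0,s_0+e^{-2m}]$, with $m$ real. Apply Proposition \ref{emm}(b) to $\hM_{m,s_0}\in O$. For large $n$, the $s$ in this middle half with $\hM_{n,s}\in K$ have measure at least $|J|/4$. Each of them is within $2e^{-2n}$ of $P_n\cap J$, and (1) follows.
\end{proof}

The next lemma is a standard consequence of ubiquity \cite{BDV,BV}.

\begin{lem}\label{jarnik}
Let $Q_n\subset\R$ be finite $\frac12e^{-2n}$-separated sets. Suppose that for some $c>0$ and every interval $J\subset[0,1]$ we have $\#(Q_n\cap J)\ge c|J|e^{2n}$ for all large $n$. Let $0<\alpha\le1$, $\rho_n\to0$ and $\sum e^{2n}\rho_n^\alpha=\infty$. Then $S=\limsup_n\bigcup_{q\in Q_n}B(q,\rho_n)$ satisfies $H^\alpha(S\cap J)=H^\alpha(J)$ for every interval $J\subset[0,1]$.
\end{lem}
\begin{proof}
By the mass transference principle \cite{BV}, the conclusion holds provided the limsup set with radii $\rho_n^\alpha$ has full Lebesgue measure in $[0,1]$. So we may take $\alpha=1$. Decreasing the radii, we may assume that $b_n=e^{2n}\rho_n\le1/4$, still with $\sum b_n=\infty$. Let $A_n$ be the union of the balls centered in $Q_n\cap J$. For large $m<n$ we have $|A_n|\asymp|J|b_n$ and
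$$|A_m\cap A_n|\le C|J|e^{2m}(\rho_me^{2n}+1)\rho_n=C|J|(b_m+e^{-2(n-m)})b_n,$$
with constants independent of $J$. The Kochen--Stone lemma gives $|S\cap J|\ge c'|J|$, with $c'>0$ independent of $J$. The Lebesgue density theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the trajectory of slope $s\in[0,1]$ is within $\rho$ of $y$ at time $t$, where $\rho$ is small and $t$ is large. Then it has a pass with $t/2\le h\le t+1$ and $|a|<\sqrt2\rho$. By Lemma \ref{sweep} and the quadratic bound in Proposition \ref{em},
\begin{equation}\label{cover}
\begin{gathered}
\text{the slopes for which this happens with $t\in[e^n,e^{n+1}]$}\\
\text{are covered by $Ce^{2n}$ intervals of length $C\rho e^{-n}$.}
\end{gathered}
\end{equation}
The integral in the theorem converges exactly when $\sum e^{2n}(f(e^n)e^{-n})^\alpha$ does. In that case $f\to0$, and \eqref{cover} with $\rho=f(e^n)$ gives statement (1).

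Now suppose that $\hM\in O$ and that the integral diverges. With the notation of Proposition \ref{ubiq}, let
$$\rho_n=\min\Big\{re^{-2n},\ \frac{f(2\Lambda e^n)}{\Lambda e^n}\Big\}.$$
Then $\sum e^{2n}\rho_n^\alpha=\infty$. Indeed, either the first entry gives the minimum infinitely often, and those terms are at least $r^\alpha$, or the series is eventually comparable to the integral. If $p\in P_n$ and $s\in p\pm(0,\rho_n)$, then at some time $t\in[e^n,2\Lambda e^n]$ the trajectory of slope $s$ is at distance less than $\rho_n\Lambda e^n\le f(t)$ from $y$. The midpoints of these intervals satisfy the hypotheses of Lemma \ref{jarnik}, which we apply with radii $\rho_n/2$. This proves the conclusion of (2) when $\hM\in O$. Taking $\alpha=1$ shows that $(x,y)$ is then a Khinchin pair.

It remains to show that $(x,y)$ is not a Khinchin pair if $\hM\notin O$. In this case $\kappa=0$. Let $f_0(t)=1/(t\log t)$ and $T_m=\exp(2^m)$. Let $A_m$ be the set of $\theta$ such that $d(F_\theta^tx,y)<f_0(t)$ for some $t\in[T_m,T_{m+1}]$. For large $m$, a slope $s\in[0,1]$ corresponding to such a $\theta$ has a pass with $|a|h<2/\log h$. Put $\eps(\tau)=\min\{1,2/\tau\}$. This pass is counted by $\Phi_{\eps(\tau)}(\hM_{\tau,s})$ for all $\tau$ in a unit subinterval of $[2^{m-1},2^{m+2}]$. So these slopes have measure at most
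$$\int_0^1\int_{2^{m-1}}^{2^{m+2}}\Phi_{\eps(\tau)}(\hM_{\tau,s})\,d\tau\,ds\le\frac C{2^m}\int_{-1}^1\int_0^{2^{m+2}}G_{\eps(\tau)}(\hM_{\tau,s})\,d\tau\,ds,$$
which tends to $0$ by Lemma \ref{cesaro}. Hence $|A_m|\to0$.

Choose $m_1<m_2<\cdots$ with $\sum|A_{m_k}|<\infty$. Let $f=f_0$ on each block $[T_{m_k},T_{m_k+1}]$, and let $f=f_0(T_{m_k})$ on the gap preceding that block. Then $f$ is non-increasing, and each block contributes $\log2$ to its integral. By \eqref{cover}, for large $k$ the directions with $d(F^t_\theta x,y)<f(t)$ for some $t$ in the $k$th gap have measure at most $CT_{m_k}f_0(T_{m_k})=C2^{-m_k}$. By the Borel--Cantelli lemma, $W(x,y,f)$ is null.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
All but finitely many points lie on a closed geodesic \cite[Theorem 1]{NPS}, and every point illuminates all but finitely many points \cite[Theorem 2]{LMW}. If $M$ is a Veech surface, then every surface in the orbit closure of $(M,x)$ decomposes into cylinders. Its marked point lies in the closure of one of them, and hence on a one-sided segment from that point to itself. On almost every surface all such segments are stable, by (i) in the proof of Lemma \ref{limit}. So $O$ is nonempty, and contains $(M,x)$.
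\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Index the squares by $(i,j,k)\in(\Z/3)^3$. Glue the right side of $(i,j,k)$ to the left side of $(i+1,j,k)$, and its top to the bottom of $(i,j+1,k+i)$. The surface covers $\R^2/\Z^2$, branched only over the origin. The monodromy group consists of the maps
$$(i,j,k)\mapsto(i+p,\ j+q,\ k+qi+r),\qquad p,q,r\in\Z/3.$$
It is transitive, and the cube of each element is the identity. Let $x$ and $y$ be the centers of the squares $(0,0,0)$ and $(0,0,1)$.

Suppose that $t\ge1$ and $\rho=d(F_\theta^tx,y)<1/(2t)$. Follow the trajectory to $F^t_\theta x$, and then go straight to $y$ inside its square. Develop this path in the plane starting from $c=(\frac12,\frac12)$. It goes from $c$ to $c+v+w$ and then to $c+v$, where $|w|=\rho$ and $|v+w|=t$. The first two indices of $x$ and $y$ agree, so $v\in3\Z^2$, and $v\ne0$ because $\rho<t$. Write $v=3mv_0$ with $v_0$ primitive and $m\ge1$. Then
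$$|w\wedge v_0|\le\rho(t+\rho)/3<\tfrac14,\qquad\text{while}\qquad(z-c)\wedge v_0\in\tfrac12\Z\ \text{ for all }z\in\Z^2.$$

We claim that the closed triangle with vertices $c$, $c+w$ and $c+v+w$ contains no point of $\Z^2$. If $w\wedge v_0\ne0$, then $0<|(z-c)\wedge v_0|<\frac14$ at every point $z\neq c$ of the triangle, which proves the claim. If $w\wedge v_0=0$, the triangle lies on the line $c+\R v_0$. The trajectory runs along this line for more than the period $|v_0|$, so the line contains no lattice point.

Our path is therefore homotopic in $\R^2\setminus\Z^2$ to the path through $c$, $c+w$, $c+v+w$ and $c+v$. In the punctured torus, this loop is conjugate to the $3m$th power of a closed geodesic with holonomy $v_0$. Its monodromy is trivial, so the original path ends at $x$ and not at $y$. This is a contradiction.
\end{proof}

\section{Acknowledgments}
Several of the methods are borrowed. Deducing a Khinchin theorem on a fixed surface from a well distributed family of directions is the approach of \cite{Ch}, developed in \cite{MTW}. Counting approximations by a Birkhoff average along the Teichm\"uller flow appears in \cite{APT}. The control of the cusp comes from \cite{EM}, and the second moment argument is in the tradition of \cite{Sc}. The use of orbit closures of marked surfaces to study pairs of points follows \cite{LMW,AW}.

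\begin{thebibliography}{99}
\bibitem{AW} P. Apisa and A. Wright, \emph{Marked points on translation surfaces}, Geom. Topol. 25 (2021).
\bibitem{At} J. Athreya, \emph{Quantitative recurrence and large deviations for Teichm\"uller geodesic flow}, Geom. Dedicata 119 (2006).
\bibitem{APT} J. Athreya, A. Parrish and J. Tseng, \emph{Ergodic theory and Diophantine approximation for translation surfaces and linear forms}, Nonlinearity 29 (2016).
\bibitem{AG} A. Avila and S. Gou\"ezel, \emph{Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow}, Ann. of Math. 178 (2013).
\bibitem{AMY} A. Avila, C. Matheus and J.-C. Yoccoz, \emph{$SL(2,\R)$-invariant probability measures on the moduli spaces of translation surfaces are regular}, Geom. Funct. Anal. 23 (2013).
\bibitem{Ba} M. Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. 11 (2007).
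\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. 179 (2006).
\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006).
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{Ch} J. Chaika, \emph{Homogeneous approximation for flows on translation surfaces}, arXiv:1110.6167.
\bibitem{CC} J. Chaika and D. Constantine, \emph{Quantitative shrinking target properties for rotations and interval exchanges}, Israel J. Math. 230 (2019).
\bibitem{CE} J. Chaika and A. Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. 9 (2015).
\bibitem{EKZ} A. Eskin, M. Kontsevich and A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).
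\bibitem{EM} A. Eskin and H. Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001).
\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).
\bibitem{LMW} S. Leli\`evre, T. Monteil and B. Weiss, \emph{Everything is illuminated}, Geom. Topol. 20 (2016).
\bibitem{Mar} L. Marchese, \emph{The Khinchin theorem for interval-exchange transformations}, J. Mod. Dyn. 5 (2011).
\bibitem{MTW} L. Marchese, R. Trevi\~no and S. Weil, \emph{Diophantine approximations for translation surfaces and planar resonant sets}, Comment. Math. Helv. 93 (2018).
\bibitem{Mas} H. Masur, \emph{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems 10 (1990).
\bibitem{NPS} D.-M. Nguyen, H. Pan and W. Su, \emph{Existence of closed geodesics through a regular point on translation surfaces}, Math. Ann. 376 (2020).
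\bibitem{Sc} W. M. Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. 110 (1964).
\bibitem{V82} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).
\bibitem{V98} W. Veech, \emph{Siegel measures}, Ann. of Math. 148 (1998).
\end{thebibliography}
\end{document}
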